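\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\conj}{c}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\upi}{\underline{\pi}_\star}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
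\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Prime Ideals in the Equivariant Stable Stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$ we determine the homogeneous prime ideals of the $\RO(G)$-graded equivariant stable stems, both as a ring and as a graded Tambara functor. For a $p$-group, the primes of the ring which contain $p$ correspond to certain faces of the cone of rational permutation representations, and the Krull dimension is the number of conjugacy classes of cyclic subgroups. The same faces, formed for subquotients, give the Nakaoka spectrum for arbitrary $G$. To treat the ring for arbitrary $G$, we use the nilpotence theorem to decide exactly which systems of fixed point degrees have a power that comes from a stable map.
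\end{abstract}

\maketitle

\section{Introduction}

The stable homotopy ring of spheres has the same prime ideals as $\ZZ$, because its elements of positive degree are nilpotent \cite{Nishida}. For a finite group $G$ the analogous ring is $\pi_\star^G$, the $\RO(G)$-graded equivariant stable stems, and the rings $\pi_\star^H$ for $H\leq G$ form a graded Tambara functor $\upi$ \cite{AB}. Iriye showed that its nilpotent elements are the torsion elements \cite{Iriye82}. Chan and Spitz, who proved that the nilpotents of a Tambara functor are the intersection of its primes, identified the elements of $\upi$ whose inversion gives zero \cite{CS}. The primes themselves are known for the degree zero part, by work of Dress on the Burnside ring \cite{Dress} and of Calle, Chan, Mehrle, Quigley, Spitz and Van Niel on the Burnside Tambara functor \cite{CCMQSV}. In this paper we find the primes of the full graded objects, for every finite group.

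The answer is stated in terms of degrees. If $x\in\pi_\alpha^G$ and $\dim\alpha^H=0$, the geometric fixed points $\Phi^Hx$ have a degree $\deg_Hx\in\ZZ$, well defined up to sign. If $\dim\alpha^H\neq0$ we put $\deg_Hx=0$. Given a set $U$ of subgroups and a number $p$ which is prime or zero, consider the set of homogeneous elements
\[
\fp(U,p)=\Big\{x:\ \prod_{H\in U}\deg_Hx\in p\ZZ\Big\}.
\]
When $U$ is a single subgroup this is a prime ideal, and Dress showed that the Burnside ring has no other primes. For larger $U$ one does not expect $\fp(U,p)$ to be closed under addition. Nevertheless it often is, and every homogeneous prime of $\pi_\star^G$ has this form.

For $p$-groups the sets which occur come from convex geometry. The representations $\QQ[G/H]$ span a polyhedral cone in $\RO(G)\otimes\QQ$, the \emph{permutation cone}. We call a nonempty set $U$ of subgroups a \emph{face of $G$} if it is closed under passing to larger subgroups, and if some face of the permutation cone contains $\QQ[G/H]$ exactly when $H\in U$.

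\begin{lettertheorem}[Theorem \ref{thm:faces} and Corollary \ref{cor:dim}]\label{A}
Let $G$ be a $p$-group. Then $U\mapsto\fp(U,p)$ is an isomorphism from the poset of faces of $G$ to the poset of homogeneous primes of $\pi_\star^G$ containing $p$. The Krull dimension of the graded ring $\pi_\star^G$ is the number of conjugacy classes of cyclic subgroups of $G$.
\end{lettertheorem}

By comparison, the Burnside ring always has dimension one. Unless $G$ is cyclic, some of these primes do not come from the Balmer spectrum of finite $G$-spectra (Corollary \ref{cor:balmer}). In general they are not determined by the Euler classes they contain (Example \ref{ex:noneuler}).

Next we take transfers and norms into account. The set of prime ideals of a Tambara functor is its \emph{Nakaoka spectrum} \cite{Nakaoka,CMQSV}. Write $O^p(H)$ for the smallest normal subgroup of $H$ of $p$-power index. A \emph{marked subgroup} of $G$ is a triple $(H,U,p)$ with $H\leq G$, where either $p=0$ and $U=\{H\}$, or $p$ is prime and $U$ is a face of $H/O^p(H)$, regarded as a set of subgroups of $H$.

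\begin{lettertheorem}[Theorem \ref{thm:nakaoka}]\label{B}
Let $G$ be any finite group. Each marked subgroup determines a prime ideal $\fP(H,U,p)$ of $\upi$, and every prime arises in this way. We have $\fP(H,U,p)\subseteq\fP(H',U',p')$ if and only if $p\in\{0,p'\}$ and, for some $g\in G$, every member of $U$ contains a member of $gU'g^{-1}$.
\end{lettertheorem}

In particular, the Nakaoka spectrum of $\upi$ tells all conjugacy classes of subgroups apart in every characteristic, as the Balmer spectrum does. This fails if one forgets either the grading or the Tambara structure (Remark \ref{rem:separate}), which supports the proposal of \cite{CMQSV} that norms belong in equivariant tensor-triangular geometry.

It is harder to find the primes of the ring $\pi_\star^G$ for general $G$. A \emph{cyclic $p$-section} is a pair $(H,K)$ with $K\trianglelefteq H\leq G$ and $H/K$ cyclic of order $p^k$, $k\geq0$. If $H=H_0>H_1>\dots>H_k=K$ are the intermediate subgroups, set
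\[
\nu_{H,K}(\alpha)=\sum_{i=1}^k\frac{\dim\alpha^{H_i}-\dim\alpha^{H_{i-1}}}{2p^{i-1}(p-1)}.
\]

\begin{lettertheorem}[Theorem \ref{thm:primes} and Corollary \ref{cor:supports}]\label{C}
Let $G$ be any finite group. The homogeneous primes of $\pi_\star^G$ meeting $\ZZ$ in $0$ are the kernels of the maps $\deg_H$. Those containing a prime $p$ correspond bijectively, via $U\mapsto\fp(U,p)$, to the nonempty conjugation invariant sets $U$ of subgroups such that:
\begin{enumerate}
\item the groups $O^p(H)$ for $H\in U$ are all conjugate;
\item if $(H,K)$ is a cyclic $p$-section and $K\in U$, then $H\in U$;
\item some $\alpha\in\RO(G)$ satisfies $\dim\alpha^H=0$ for all $H\in U$, and $\nu_{H,K}(\alpha)<0$ for all cyclic $p$-sections with $H\in U$ and $K\notin U$.
\end{enumerate}
\end{lettertheorem}

Condition (3) is a finite system of linear equations and inequalities. To show that it is sufficient we must construct elements of $\pi_\star^G$. We do so by describing $\pi_\star^G$ modulo nilpotents up to taking powers, in the spirit of Quillen's theorem on group cohomology \cite{Quillen}. Let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$.

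\begin{lettertheorem}[Theorem \ref{thm:realize}]\label{D}
Let $\alpha\in\RO(G)$, and let $d$ be a conjugation invariant integer valued function on subgroups with $d(H)=0$ whenever $\dim\alpha^H\neq0$. The following are equivalent:
\begin{enumerate}
\item for some $n\geq1$ there is $x\in\pi_{n\alpha}^G$ with $\deg_Hx=\pm d(H)^n$ for all $H$;
\item for every prime $p$ and cyclic $p$-section $(H,K)$ we have $v_p(d(H))\geq\nu_{H,K}(\alpha)$, with equality exactly when $p\nmid d(K)$.
\end{enumerate}
\end{lettertheorem}

That (1) implies (2) follows from a classical argument in equivariant $K$-theory \cite{AT,tD}. The converse uses the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS}, and gives no bound on $n$.

The possible degrees were studied by tom Dieck and Petrie \cite{tDP} when $\dim\alpha^H\leq0$ for all $H$. Outside this range there are exact computations by Landweber \cite{Landweber} for $C_2$, by Iriye \cite{Iriye89} for $C_p$, and by Balderrama, Hou and Zhang \cite{BHZ} for sums of faithful characters of $C_{p^n}$. These are sharper than Theorem \ref{D} where they apply. The reduced ring is presented for $C_2$ in \cite{BXZ}, and the rational ranks for all $G$ are studied in \cite{GQ}. Periodic self maps of finite $G$-spectra are the subject of \cite{BC} and of the very recent preprint \cite{BHLM}. We use neither, and we have not been able to compare the latter with our results in detail.

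\subsection{Outline}
Section \ref{sec:background} collects background. Section \ref{sec:supports} matches primes with certain sets of subgroups, called supports. Theorem \ref{A} is proved in Section \ref{sec:faces} and Theorem \ref{B} in Section \ref{sec:nakaoka}. Section \ref{sec:realize} proves Theorems \ref{D} and \ref{C}, and nothing before it depends on it.

\subsection{Conventions}
All groups are finite and $\dim$ means real dimension. Elements and ideals of graded rings are homogeneous. We put $\ZZ_{(0)}=\QQ$. The Euler class of a representation $V$ is the inclusion $a_V\colon S^0\to S^V$.

\section{Background}\label{sec:background}

We recall what we need about degrees, and then define prime ideals of $\upi$.

\subsection{Degrees}
We have $\pi_\alpha^G=[S^\alpha,\Sph]^G$, and the ring $\pi_\star^G$ is commutative up to units of the Burnside ring $A(G)=\pi_0^G$. The function $\deg_H$ is additive on each group $\pi_\alpha^G$. Up to sign it is multiplicative and depends only on the conjugacy class of $H$. If $\alpha$ is \emph{complex}, meaning that it is given as a difference of complex representations, the complex orientations remove all signs. Note that $2\alpha$ is always complex. We use the following standard facts \cite{LMS,tD,GQ}.

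\begin{enumerate}
\item[(S1)] The functors $\Phi^H$ are symmetric monoidal, preserve colimits, and jointly detect zero objects and connectivity. If $X$ is connective then $\pi_0^GX\to\pi_0\Phi^GX$ is onto.
\item[(S2)] For complex $\alpha$, the degrees identify $\pi_\alpha^G\otimes\QQ$ with the conjugation invariant rational functions on subgroups which vanish wherever $\dim\alpha^H\neq0$.
\item[(S3)] Every conjugation invariant function with values in $|G|\ZZ$ is the degree function of an element of $A(G)$. For a prime $p$ and a subgroup $Q=O^p(Q)$, there is an idempotent $e_Q\in A(G)_{(p)}$ of degree $1$ at those $H$ with $O^p(H)$ conjugate to $Q$, and of degree $0$ elsewhere \cite{Dress}.
\item[(S4)] For $K,M\leq H$ we have
\[
\deg_M\tr_K^Hx=\sum_{hK\in(H/K)^M}\pm\deg_{h^{-1}Mh}x,\qquad
\deg_M\nm_K^Hx=\pm\prod_{MhK}\deg_{K\cap h^{-1}Mh}x.
\]
The signs in the sum are positive if $\tr_K^Hx$ lies in a complex degree.
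\end{enumerate}

\begin{lemma}\label{lem:divide}
Let $p$ be prime or zero, and let $x,y\in\pi_\star^G\otimes\ZZ_{(p)}$.
\begin{enumerate}
\item If $\deg_Hy$ is a unit whenever $\deg_Hx\neq0$, then $y$ divides a power of $x$.
\item If $p$ divides every degree of $x$, then $p$ divides a power of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work $p$-locally, and let $C$ be the cofiber of $y$ in case (1) and of $p$ in case (2). If $\deg_Hx=0$ then $\Phi^Hx$ is nilpotent by Nishida's theorem. Otherwise $\Phi^HC=0$ in case (1), while in case (2) the map $\Phi^Hx$ is a multiple of $p$ and is nilpotent on $\Phi^HC$. Hence $C[x^{-1}]=0$ by (S1), so a power of $x$ maps to zero in $\pi_\star^GC$.
\end{proof}

\subsection{Graded Tambara ideals}
The level $G/H$ of $\upi$ is the $\RO(H)$-graded ring $\pi_\star^H$. The levels are related by restrictions, conjugations, transfers $\pi^K_{\res\alpha}\to\pi^H_\alpha$, and norms $\pi^K_\alpha\to\pi^H_{\operatorname{ind}\alpha}$ \cite{AB}. Choosing representatives for the elements of $\RO(H)$ affects these operations only by units, which do not matter for ideals.

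A \emph{multiplicative translate} of $x$ is an element of the form $\nm_K^H\res_K\conj_gx$. An element has finitely many translates. By the double coset formula, a translate of a translate of $x$ is a nonempty product of translates of $x$. A \emph{generalized product} of $x$ and $y$ is the product of a translate of $x$ and a translate of $y$ at the same level. We define primes by Nakaoka's criterion \cite[Corollary 4.5]{Nakaoka}, in the form used in \cite{CS}.

\begin{definition}
An \emph{ideal} $\fP$ of $\upi$ is a collection of ideals $\fP(G/H)\subseteq\pi_\star^H$ closed under the four operations. It is \emph{prime} if it is proper and any two elements outside $\fP$ have a generalized product outside $\fP$.
\end{definition}

\section{Supports}\label{sec:supports}

In this section we first constrain the degrees of an element, and then show that a prime of $\pi_\star^G$ is recorded by a set of subgroups.

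\subsection{Admissible pairs}
Fix a prime $p$.

\begin{definition}
Let $\alpha\in\RO(G)$, and let $d$ be a conjugation invariant $\ZZ_{(p)}$-valued function on subgroups with $d(H)=0$ whenever $\dim\alpha^H\neq0$. The pair $(\alpha,d)$ is \emph{$p$-admissible} if every cyclic $p$-section satisfies $v_p(d(H))\geq\nu_{H,K}(\alpha)$, with equality exactly when $d(K)$ is a unit. We write $U_p(d)$ for the set of $H$ such that $d(H)$ is a unit, and $U_p(x)$ for $U_p(|\deg x|)$.
\end{definition}

For $n\geq1$, the pair $(\alpha,d)$ is $p$-admissible if and only if $(n\alpha,d^n)$ is. The next proof is the $K$-theoretic degree argument of \cite{AT,tD}.

\begin{proposition}\label{prop:necessary}
If $x\in\pi_\alpha^G\otimes\ZZ_{(p)}$, then $(\alpha,|\deg x|)$ is $p$-admissible.
\end{proposition}
\begin{proof}
After restricting to $H$ and applying $\Phi^K$, we may assume that the section is $(C,e)$, where $C=\langle h\rangle$ is a nontrivial cyclic $p$-group. After squaring and clearing denominators, $x$ is a pointed $C$-map $S^V\to S^W$ with $V$ and $W$ complex. The Thom classes in equivariant $K$-theory satisfy $x^*\beta_W=z\beta_V$ for some virtual character $z$ of $C$. Forgetting the action gives $z(1)=\deg_ex$. Restricting to the fixed spheres gives
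\[
z\cdot\lambda(V)=\deg_Cx\cdot\lambda(W),
\]
where $\lambda(V)=\prod(1-\chi)$, the product over the nontrivial characters in $V$. A primitive $p^i$-th root of unity $\zeta$ has $v_p(1-\zeta)=1/(p^{i-1}(p-1))$, so $v_p(\lambda(V)(h))=\nu_{C,e}(V)$. Therefore
\[
v_p(\deg_Cx)=\nu_{C,e}(V-W)+v_p(z(h)).
\]
The cyclotomic integer $z(h)$ is congruent to $z(1)$ modulo the prime above $p$. So the last term is nonnegative, and it vanishes exactly when $p\nmid\deg_ex$.
\end{proof}

\begin{lemma}\label{lem:smith}
Let $(\alpha,d)$ be $p$-admissible, let $U=U_p(d)$, and let $K\trianglelefteq H$.
\begin{enumerate}
\item If $[H:K]=p$ and $K\in U$, then $H\in U$.
\item If $[H:K]=p$ and $H\in U$, then $\dim\alpha^K\leq0$, with equality exactly when $K\in U$.
\item If $H/K$ is an abelian $p$-group, $H\in U$ and $K\notin U$, then some character of $H/K$ has kernel outside $U$. Here kernels are regarded as subgroups of $H$.
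\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $v_p(d(H))=\nu_{H,K}(\alpha)$ is finite, so $\dim\alpha^H=0=\dim\alpha^K$ and both sides vanish. Part (2) restates admissibility. For (3), choose $L\notin U$ maximal with $K\leq L\leq H$. Then $\dim\alpha^L<0$ by (2), whereas $\dim\alpha^{L'}=0$ for $L<L'\leq H$. By M\"obius inversion, $\dim\alpha^L$ is the dimension of the part of the virtual $H/K$-representation $\alpha^K$ formed by the irreducibles with kernel exactly $L$. So a character with kernel $L$ exists.
\end{proof}

\subsection{Supports and primes}

\begin{definition}
For a prime $p$, a \emph{$p$-support} of $G$ is a nonempty set $U=U_p(x)$, with $x\in\pi_\star^G\otimes\ZZ_{(p)}$, such that the groups $O^p(H)$ for $H\in U$ are all conjugate. A \emph{$0$-support} is a conjugacy class of subgroups.
\end{definition}

\begin{lemma}\label{lem:connected}
Let $U$ be a $p$-support and let $y\in\pi_\beta^G$, where $\dim\beta^H=0$ for all $H\in U$. If $\deg_Hy\notin p\ZZ$ for one $H\in U$, then the same holds for all $H\in U$.
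\end{lemma}
\begin{proof}
This is clear for $p=0$. Otherwise let $H\in U$ and $Q=O^p(H)$. A chain of normal inclusions of index $p$ leads from $H$ to the preimage of a Sylow $p$-subgroup of $N_G(Q)/Q$, and these preimages form one conjugacy class as $H$ varies. The chain lies in $U$ by Lemma \ref{lem:smith}(1). By parts (1) and (2) of that lemma applied to $y$, it lies entirely inside or entirely outside $U_p(y)$.
\end{proof}

\begin{lemma}\label{lem:truncate}
Let $p$ be prime, let $x\in\pi_\star^G\otimes\ZZ_{(p)}$ satisfy $x=e_Qx$, and put $U=U_p(x)$. Then some power of $x$ is a sum $x'+z$ of two elements of the same degree, with $\deg_Hx'=0$ for $H\notin U$ and $\deg_Hz=0$ for $H\in U$.
\end{lemma}
\begin{proof}
Let $\cF$ be the family of subgroups which contain no member of $U$. Let $b\in A(G)$ have degree $|G|$ on $\cF$ and $0$ elsewhere. Considering a maximal orbit type in $b$ shows that $b$ is a combination of classes $[G/K]$ with $K\in\cF$. For such $K$ and large $n$, Lemma \ref{lem:divide}(2) shows that $|G|$ divides $\res_Kx^n$, and hence divides $[G/K]x^n=\tr_K^G\res_Kx^n$. Write $bx^n=|G|z$ and put $x'=x^n-z$.

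The degrees of $z$ vanish on $U$. If $\deg_Hx'\neq0$, then $H$ contains some $M\in U$ and $\deg_Hx\neq0$. The groups $O^p(M)\leq O^p(H)$ are both conjugate to $Q$, so they are equal. Thus $M$ is subnormal in $H$ with steps of index $p$, and $H\in U$ by Lemma \ref{lem:smith}(1).
\end{proof}

Clearing denominators, we obtain for each $p$-support $U$ an element $x_U\in\pi_\star^G$ with
\begin{equation}\label{eq:xU}
\deg_Hx_U\notin p\ZZ\ \text{ for }H\in U,\qquad\deg_Hx_U=0\ \text{ for }H\notin U.
\end{equation}
For $p=0$ we let $x_U\in A(G)$ have degree $|G|$ on $U$ and $0$ elsewhere.

\begin{theorem}\label{thm:primes}
The primes of $\pi_\star^G$ are the ideals $\fp(U,p)$, where $p$ is prime or zero and $U$ is a $p$-support. We have $\fp(U,p)\subseteq\fp(U',p')$ if and only if $p\in\{0,p'\}$ and $U\subseteq U'$.
\end{theorem}
\begin{proof}
Let $U$ be a $p$-support. If $\dim\beta^H\neq0$ for some $H\in U$, then $\fp(U,p)$ contains all of $\pi_\beta^G$. Otherwise, by Lemma \ref{lem:connected}, it meets $\pi_\beta^G$ in the kernel of a single $\deg_H$ modulo $p$. So $\fp(U,p)$ is additive in each degree, and it is a prime ideal because degrees are multiplicative. The criterion for containment follows by testing on integers and on $x_{U'}$.

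Now let $\fp$ be a prime with $\fp\cap\ZZ=p\ZZ$, and tensor with $\ZZ_{(p)}$. Suppose that $p=0$. The elements $x_U$ sum to $|G|$, so some $x_U\notin\fp$. By Lemma \ref{lem:divide}, an element $y\notin\fp(U,0)$ divides a power of $x_U$, while $yx_U$ is nilpotent for $y\in\fp(U,0)$. Hence $\fp=\fp(U,0)$.

Suppose that $p$ is prime. Choose $x\notin\fp$ with $U=U_p(x)$ minimal. Since $U_p(xy)=U\cap U_p(y)$, every $y\notin\fp$ has $U\subseteq U_p(y)$. Some $e_Q$ lies outside $\fp$, so we may assume that $x=e_Qx$. The set $U$ is nonempty by Lemma \ref{lem:divide}(2), so it is a $p$-support. Write $x^n=x'+z$ as in Lemma \ref{lem:truncate}. Every degree of $z$ is divisible by $p$, so $z\in\fp$ and $x'\notin\fp$. If $U\subseteq U_p(y)$, then $y$ divides a power of $x'$, and so $y\notin\fp$. Hence $\fp=\fp(U,p)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Every ideal $I\subseteq\pi_\star^G$ has finitely many minimal primes.
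\end{corollary}
\begin{proof}
There are finitely many primes of each characteristic. For a prime $p\nmid|G|$, a $p$-support $U$ is a single conjugacy class. If $\fp(U,p)$ is minimal over $I$, then $I\not\subseteq\fp(U,0)$, so some element of $I$ has nonzero degree on $U$. This leaves finitely many $p$ for each $U$.
\end{proof}

Thus the Zariski topology is determined by the containments in Theorem \ref{thm:primes}.

\section{Faces of the Permutation Cone}\label{sec:faces}

Throughout this section $G$ is a $p$-group. Its $q$-supports for $q\neq p$ are the conjugacy classes of subgroups, so only the $p$-supports remain to be found.

Every face of a rational polyhedral cone is cut out by a rational linear functional, and $\langle\beta,\QQ[G/H]\rangle=\dim\beta^H$. Hence a nonempty upward closed set $U$ is a face of $G$ if and only if some $\beta\in\RO(G)$ satisfies
\begin{equation}\label{eq:face}
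\dim\beta^H=0\ \text{ for }H\in U,\qquad\dim\beta^H>0\ \text{ for }H\notin U.
\end{equation}

\begin{theorem}\label{thm:faces}
The $p$-supports of a $p$-group are its faces.
\end{theorem}
\begin{proof}
Let $U$ be a face and choose $\beta$ as in \eqref{eq:face}. By (S1), $S^\beta$ is connective and there is $x\in\pi_0^GS^\beta=\pi^G_{-\beta}$ with $\deg_Gx=1$. Each $H\in U$ is joined to $G$ by a chain in $U$ of normal inclusions of index $p$, so $U\subseteq U_p(x)$ by Lemma \ref{lem:smith}(2). The other degrees of $x$ vanish, so $U=U_p(x)$.

Conversely, let $U=U_p(x)$ be nonempty, with $x\in\pi_\alpha^G$. It is upward closed by Lemma \ref{lem:smith}(1). Choose a chief series $e=N_0<N_1<\dots<N_r=G$, and for a positive integer $t$ put
\[
\beta=-\sum_{i=0}^rt^i\alpha^{N_i}\in\RO(G),\qquad\text{so that}\qquad\dim\beta^K=-\sum_{i=0}^rt^i\dim\alpha^{KN_i}.
\]
This vanishes for $K\in U$. For $K\notin U$, let $i$ be the last index with $KN_i\notin U$. The terms after the $i$-th vanish. The group $KN_i$ has index $p$ in $KN_{i+1}\in U$, so $\dim\alpha^{KN_i}<0$ by Lemma \ref{lem:smith}(2). Thus \eqref{eq:face} holds for large $t$.
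\end{proof}

\begin{corollary}\label{cor:dim}
The Krull dimension of $\pi_\star^G$ is the number $c$ of conjugacy classes of cyclic subgroups of $G$.
\end{corollary}
\begin{proof}
The number of irreducible rational representations of $G$ is $c$, so a chain of nonzero faces of the permutation cone has at most $c$ members. A chain of primes has at most one member of characteristic zero, and its other members share a characteristic. So the dimension is at most $c$.

List the irreducible rational representations $W_1=\QQ,W_2,\dots,W_c$ by nondecreasing dimension. Each set $U_i=\{H:W_j^H=0\text{ for all }j>i\}$ is a face. By Bouc's form of the Ritter--Segal theorem \cite{Bouc}, for $i>1$ there are subgroups $K<H$ with $[H:K]=p$ and $\QQ[G/K]\cong W_i\oplus\QQ[G/H]$. The nontrivial summands of $\QQ[G/H]$ have dimension less than $[G:H]\leq\dim_\QQ W_i$. Hence $K\in U_i\setminus U_{i-1}$, and
\[
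\fp(\{G\},0)\subset\fp(U_1,p)\subset\dots\subset\fp(U_c,p)
\]
is a chain of length $c$.
\end{proof}

Together with Theorem \ref{thm:primes}, this proves Theorem \ref{A}.

\begin{example}
Let $G$ be abelian. By Lemma \ref{lem:smith}(3), a face $U$ equals $U_p(a_W)$, where $W$ is the sum of the characters with kernel outside $U$. So the faces correspond to the nonempty sets of characters which are closed under taking powers. In particular, $\pi_\star^G$ has $2^{(p^r-1)/(p-1)}$ primes containing $p$ when $G=C_p^r$.
\end{example}

Balmer's comparison map \cite{Balmer,DS} goes from the spectrum of the category of finite $G$-spectra to the set of primes of $\pi_\star^G$. Every point of the former is pulled back along some $\Phi^H$ \cite{BS}, so the image consists of the kernels of the maps $\deg_H$ modulo a prime or zero.

\begin{corollary}\label{cor:balmer}
For a $p$-group $G$, the comparison map is onto if and only if $G$ is cyclic.
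\end{corollary}
\begin{proof}
The kernel of $\deg_H$ modulo $p$ corresponds to the smallest face containing $H$. If $G$ is cyclic, every face is of this form. Otherwise let $M\neq M'$ be maximal subgroups. The sum of the irreducible rational representations not occurring in $\QQ[G/M]\oplus\QQ[G/M']$ cuts out the face $\{G,M,M'\}$. Each of its members lies in one of the smaller faces $\{G,M\}$ and $\{G,M'\}$.
\end{proof}

All the faces seen so far have the form $U_p(a_W)=\{H:W^H=0\}$. We end the section with one that does not.

\begin{example}\label{ex:noneuler}
Let $p\geq7$. Let $M$ be the group of polynomials of degree at most two over $\FF_p$, with $C_p$ acting by translation, and let $B=\widehat M\rtimes C_p$. The faithful irreducible complex representations $W_{s,c}$ of $B$ are induced from the characters $s(X^2-c)\in M$ of $\widehat M$, where $s\neq0$. The subgroup $\widehat M$ is characteristic, and $\operatorname{Aut}(B)$ maps onto the normalizer of $C_p$ in $GL(M)$. This normalizer is generated by translations, scalars, substitutions $X\mapsto uX$, and the operators $f\mapsto f+tf''$. So $\operatorname{Aut}(B)$ permutes the $W_{s,c}$ by exactly the maps $(s,c)\mapsto(bs,\lambda c+t)$ with $b\neq0$ and $\lambda$ a nonzero square. In particular, each automorphism $\phi$ determines a line $\ell(\phi)=\{c'=\lambda c+t\}$ in $\FF_p^2$.

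There are $r=(p-1)/2\geq3$ such slopes $\lambda$. Choose a line $\ell_\lambda$ of each slope so that no point lies on all of them, and put $m=p\sum_\lambda1_{\ell_\lambda}-(r-1)$. The sum of $m$ over a line of slope $\lambda$ is $p^2$ if the line is $\ell_\lambda$, and is zero otherwise. For $G=B\times B$ consider
\[
\beta=\sum_{s,c,s',c'}m(c,c')\,W_{s,c}\boxtimes\overline{W}_{s',c'}+N(\bar\rho\boxtimes1+1\boxtimes\bar\rho),
\]
where $\bar\rho$ is the reduced regular representation and $N$ is large. Then $\dim\beta^H>0$ unless $H$ maps onto both factors. A subgroup which maps onto both factors either contains a nontrivial normal subgroup of $B\times e$, and then $\dim\beta^H=0$, or is the graph of an automorphism $\phi$. In the latter case $\dim\beta^H$ is positive if $\ell(\phi)$ is one of the $\ell_\lambda$, and zero otherwise. The zero set $U$ is upward closed, so it is a face.

Suppose that $U=\{H:W^H=0\}$. Then some irreducible summand $W_1\boxtimes\overline W_2$ of $W\otimes\mathbb C$ has a nonzero vector fixed by a graph. Both $W_i$ are faithful, since otherwise a strictly larger subgroup would fix that vector. Say they are $W_{s,c}$ and $W_{s',c'}$. Some line of square slope through $(c,c')$ is not among the $\ell_\lambda$, so some automorphism with graph in $U$ carries $W_1$ to $W_2$. This graph fixes a nonzero vector, a contradiction.
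\end{example}

\section{The Nakaoka Spectrum}\label{sec:nakaoka}

We return to an arbitrary finite group $G$ and compute the primes of $\upi$. First note that $(H,U,p)$ is a marked subgroup exactly when $U$ is a $p$-support of $H$ which contains $H$. For $p$ prime and $Q=O^p(H)$ this follows from Theorem \ref{thm:faces}: in one direction apply $\Phi^Q$, and in the other inflate from $H/Q$ and multiply by $e_Q$.

\begin{definition}
For a marked subgroup $(H,U,p)$, let $\fP(H,U,p)$ consist of the elements of $\upi$ all of whose multiplicative translates at level $G/H$ lie in $\fp(U,p)\subseteq\pi_\star^H$.
\end{definition}

By (S4), an element $x\in\pi_\star^L$ lies outside $\fP(H,U,p)$ if and only if there are $g\in G$ and $K\leq H\cap gLg^{-1}$ such that
\begin{equation}\label{eq:outside}
\deg_{K\cap M}(\conj_gx)\notin p\ZZ\qquad\text{for all }M\in U.
\end{equation}

\begin{lemma}
The collection $\fP=\fP(H,U,p)$ is a prime ideal of $\upi$.
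\end{lemma}
\begin{proof}
Translates are multiplicative, and translates of translates are products of translates. So $\fP$ is closed under multiples, restrictions, conjugations and norms.

For sums and transfers, suppose that $\nm_K^H(z_1+\dots+z_n)\notin\fp(U,p)$, where the $z_i\in\pi_\star^K$ have the same degree. Since $H\in U$ and $\deg_H\nm_K^H=\pm\deg_K$, some $\nm_K^Hz_i$ has $\deg_H$ outside $p\ZZ$. It lies in the same stem as the norm of the sum, so $\nm_K^Hz_i\notin\fp(U,p)$ by Lemma \ref{lem:connected}. This shows that $\fP$ is closed under sums. By the double coset formula, $\res_K\conj_g\tr z$ is a sum of restrictions of conjugates of $z$ and of transfers from proper subgroups of $K$. The latter have $\deg_K=0$, so the same argument shows that $\tr z\notin\fP$ implies $z\notin\fP$.

Finally $1\notin\fP$, and $\fP$ is prime because $\fp(U,p)$ is.
\end{proof}

The next lemma is the graded form of \cite[Theorem 4.7]{CMQSV}. We prove it with the counting argument of \cite[Section 4]{CS}.

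\begin{lemma}\label{lem:radical}
Every prime $\fP$ of $\upi$ is levelwise radical.
\end{lemma}
\begin{proof}
Suppose that $x^m\in\fP$ and $x\notin\fP$. Put $x_0=x$, and let $x_{i+1}\notin\fP$ be a generalized product of $x_i$ with itself. Then $x_i$ is a product of at least $2^i$ translates of $x$. There are finitely many translates, and each has its $m$-th power in $\fP$. So $x_i\in\fP$ for large $i$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nakaoka}
Every prime of $\upi$ has the form $\fP(H,U,p)$. We have $\fP(H,U,p)\subseteq\fP(H',U',p')$ if and only if $p\in\{0,p'\}$ and, for some $g\in G$, every member of $U$ contains a member of $gU'g^{-1}$.
\end{theorem}
\begin{proof}
Let $\fP$ be prime and let $x\notin\fP$. Choose $H$ minimal such that $x'=\res_Hx\notin\fP$. By Lemma \ref{lem:radical}, some prime $\fq=\fp(U,p)$ of $\pi_\star^H$ which is minimal over $\fP(G/H)$ does not contain $x'$. For $L<H$ we have $[H/L]x'=\tr_L^H\res_Lx'\in\fP$, so $[H/L]\in\fq$. On the other hand, let $L$ be a maximal member of $U$. Then $\deg_L[H/L]=[N_H(L):L]$ is not in $p\ZZ$ by Lemma \ref{lem:smith}(1), so $[H/L]\notin\fq$ by Lemma \ref{lem:connected}. Hence $L=H$, and $(H,U,p)$ is a marked subgroup. By construction $\fP\subseteq\fP(H,U,p)$ and $x\notin\fP(H,U,p)$.

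Only finitely many $\fq$ occur, by Corollary \ref{cor:finite}. So $\fP=\fP_1\cap\dots\cap\fP_s$ with each $\fP_i$ of the required form. If there were elements $x_i\in\fP_i\setminus\fP$ for all $i$, successive generalized products would give an element of the intersection outside $\fP$. Hence $\fP=\fP_i$ for some $i$.

Now write $\fP=\fP(H,U,p)$ and $\fP'=\fP(H',U',p')$, and take $x_{U'}\in\pi_\star^{H'}$ as in \eqref{eq:xU}. Suppose that $\fP\subseteq\fP'$. Testing on integers gives $p\in\{0,p'\}$. Since $x_{U'}\notin\fP$, criterion \eqref{eq:outside} gives $g$ and $K$ with $K\cap M\in gU'g^{-1}$ for all $M\in U$.

Conversely, assume the stated conditions. After conjugating $(H',U')$, which does not change $\fP'$, we may take $g=1$. As $U'$ is upward closed in $H'$, we have $M\cap H'\in U'$ for all $M\in U$. Taking $K=H\cap H'$ in \eqref{eq:outside} shows that $t\,x_{U'}^n\notin\fP$ for all $n$ and all integers $t\notin p'\ZZ$. If $y\notin\fP'$, then some translate of $y$ lies outside $\fp(U',p')$, and so divides one of these elements by Lemma \ref{lem:divide}(1). Hence $y\notin\fP$.
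\end{proof}

As in Corollary \ref{cor:finite}, a closed subset of the Nakaoka spectrum has finitely many minimal members, so these containments determine the topology.

\begin{remark}\label{rem:separate}
For fixed $p$, the primes $\fP(H,\{H\},p)$ are distinct for nonconjugate subgroups $H$. Their degree zero parts are the primes found in \cite{CCMQSV}, which for $p>0$ depend only on $O^p(H)$.

The ring $\pi_\star^G$ also fails to separate subgroups. Let $G$ be the group of affine permutations of $\ZZ/8$, and take the standard Gassmann pair
\[
H=\{X,\,3X,\,5X,\,7X\},\qquad K=\{X,\,3X+4,\,5X+4,\,7X\}.
\]
These subgroups are not conjugate, but $\QQ[G/H]\cong\QQ[G/K]$, so they lie in the same faces. Thus $\deg_H$ and $\deg_K$ have the same kernel modulo $2$.
\end{remark}

\section{Realizing Degree Functions}\label{sec:realize}

In Theorem \ref{thm:faces}, a chief series let us move to a degree where elements exist for reasons of connectivity. That device is not available for general $G$, so in this final section we construct elements in every admissible degree. We first solve the problem in the complex cobordism of abelian subquotients. We then glue these solutions with a bounded denominator, and descend to the sphere with a denominator of sublinear size. The strict inequalities in the definition of admissibility leave enough room to cancel it.

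We fix a prime $p$. All spectra, including $\Sph$ and $MU$, are $p$-local. As a $G$-spectrum, $MU$ is inflated from the trivial group.

\subsection{Euler classes in complex cobordism}
For an abelian group $A$, let $\bar\rho$ be the sum of its nontrivial complex characters. Write $\eu(V)\in MU^*(BA)$ for the Euler class of a complex representation $V$. The factorization of the $p$-series used below is familiar from level structures on formal groups \cite{Strickland}.

\begin{lemma}\label{lem:MU}
Let $V$ and $V'$ be complex representations of an abelian $p$-group $A$ with $V^A=V'^A=0$. Let $k$ be an integer with $k\geq\nu_{A,L}(V-V')$ whenever $A/L$ is cyclic; in particular $k\geq0$. Then there is $f\in MU^*(BA)$ such that $f\eu(V)-p^k\eu(V')$ is annihilated by a power of $\eu(\bar\rho)$.
\end{lemma}
\begin{proof}
Let $R$ be the image of $MU^*(BA)$ in $MU^*(BA)[\eu(\bar\rho)^{-1}]$. We must show that $p^k\eu(V')/\eu(V)\in R$. Characters which generate the same subgroup of $\widehat A$ have associate Euler classes in $R$, and $\eu(\chi)-\eu(\psi)$ is an associate of $\eu(\chi\psi^{-1})$. For each cyclic subgroup $D\leq\widehat A$ choose a generator $\chi$. Put $u_D=\eu(\chi)$ if $D\neq1$, put $u_1=p$, and set
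\[
q_D=u_D\Big/\prod_{\psi^p=\chi,\ \psi\neq1}\eu(\psi).
\]

We claim that $q_D\in R$. Let $\psi_1=1,\psi_2,\dots,\psi_s$ be the characters with $\psi^p=1$. Repeated division in $MU^*[[t,t_1,\dots,t_s]]$ gives
\[
[p](t)=\sum_{i=1}^sb_i\prod_{j<i}(t-t_j)+h\prod_{j=1}^s(t-t_j),
\]
where the $b_i$ do not involve $t$. Substitute $t_j=\eu(\psi_j)$. These are roots of $[p](t)$ whose differences are not zero divisors in $R$, so setting $t=t_1,\dots,t_s$ in turn shows that every $b_i$ vanishes in $R$. Comparing coefficients of $t$ now gives $q_1\in R$. If $1\neq\chi=\psi^p$, then setting $t=\eu(\psi)$ gives $q_D\in R$. If $\chi$ is not a $p$-th power, then $q_D=u_D$.

Now regard the $u_D$ as a basis of a free abelian group of formal monomials. The $q_D$ form another basis, since $q_D/u_D$ involves only larger subgroups. For cyclic $E\leq\widehat A$, let $\nu_E$ be the homomorphism to $\QQ$ which sends $u_D$ to $1/\varphi(|D|)$ if $D\leq E$ and to $0$ otherwise, where $\varphi$ is Euler's function. Counting $p$-th roots in $E$ shows that $\nu_E(q_D)=0$ for $E\neq D$, while $\nu_D(q_D)>0$. If $L$ is the common kernel of the characters in $E$, then $\nu_E$ takes the value $k-\nu_{A,L}(V-V')\geq0$ on $p^k\eu(V')/\eu(V)$. So this monomial is a product of nonnegative powers of the $q_D$.
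\end{proof}

\subsection{Descent to the sphere}
Let $I$ be the fiber of $\Sph\to MU$, and write $X^n$ for $X^{\otimes n}$. An element of $\pi_*X$ has Adams--Novikov filtration at least $j$ if it lifts to $I^j\otimes X$. We use the nilpotence theorem in the following form, due to Hopkins and Smith; see \cite{Mathew} for a proof, and also \cite[Appendix B]{BHS}.

\begin{theorem}[Hopkins--Smith]\label{thm:vanishing}
Let $\varepsilon>0$. For all sufficiently large $k$ and every connective $p$-local spectrum $X$, each element of $\pi_kX$ of Adams--Novikov filtration at least $\varepsilon k$ is zero.
\end{theorem}

For maps $u\colon\Sph\to X$ and $u'\colon\Sph\to X'$ we write $uu'\colon\Sph\to X\otimes X'$ for their tensor product. Reorderings of tensor factors are suppressed.

\begin{definition}
A map $\theta\colon\Sph\to Z$ \emph{kills} an object $X$ if $\theta\otimes X$ is null. A sequence of objects $(X_n)$ is \emph{$\theta$-bounded} if a single power of $\theta$ kills every $X_n$.
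\end{definition}

If $X'\to X\to X''$ is a cofiber sequence, $\theta^i$ kills $X'$, and $\theta^j$ kills $X''$, then $\theta^{i+j}$ kills $X$. Indeed, $\theta^j\otimes X$ factors through $Z^j\otimes X'$. Thus bounded sequences are closed under termwise extensions, shifts and retracts, and under tensoring with arbitrary sequences.

An \emph{abelian section} of $G$ is an abelian group $A=H/K$ with $K\trianglelefteq H\leq G$. For a $G$-spectrum $X$ we regard $\Phi^KX$ as a genuine $A$-spectrum, and we write $\phi^KX$ for the underlying object of $\Fun(BA,\Sp)$. We put $a=a_{\bar\rho}$. The images of a map under these functors keep its name.

\begin{proposition}\label{prop:lift}
Let $\eta\colon\Sph\to Y$ and $y\colon\Sph\to Y\otimes P$ be maps of compact $G$-spectra, and suppose that a power of $\eta$ kills $\cof(\eta)$. Suppose that for each abelian section $A=H/K$ there is a map $f\colon\Sph\to\phi^KP\otimes MU$ in $\Fun(BA,\Sp)$ such that $\eta f-y$ is annihilated by a power of $\eta a$. Then for every $\varepsilon>0$ there are $n\geq1$, $k\leq\varepsilon n$, and a map of $G$-spectra $g\colon\Sph\to Y^k\otimes P^n$ with $\eta^ng=\eta^ky^n$.
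\end{proposition}
\begin{proof}
Let $C_n$ be the cofiber of the map
\[
\delta_n\colon\bigoplus_{i=1}^nP^i\longrightarrow\bigoplus_{i=1}^nY\otimes P^i
\]
with components $\eta\otimes P^i\colon P^i\to Y\otimes P^i$ and, for $i<n$, $-y\otimes P^i\colon P^i\to Y\otimes P^{i+1}$. The first three steps show that $(C_n\otimes MU)$ is $\eta$-bounded. For a fixed $K\leq G$ put $\Gamma=N_G(K)/K$ and $X_n=\phi^KC_n\otimes MU\in\Fun(B\Gamma,\Sp)$.

\emph{Step 1: the restriction of $(X_n)$ to an abelian subgroup $A\leq\Gamma$ is $\eta$-bounded.}
Let $\theta=\eta a$, and choose $f$ and $b$ with $\theta^b\eta f=\theta^by$. Multiplication by $f$ defines an endomorphism $\tau$ of $M_n=\bigoplus_{i=1}^n\phi^KP^i\otimes MU$ which sends each summand to the next and the last to zero. It is nilpotent, so $1-\tau$ is an equivalence. Comparing components gives
\[
(\theta^b\otimes\phi^KY\otimes M_n)\circ(\delta_n\otimes MU)=(\theta^b\eta\otimes M_n)\circ(1-\tau).
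\]
The octahedral axiom yields a cofiber sequence
\[
X_n\to\cof(\theta^b\eta)\otimes M_n\to\cof(\theta^b)\otimes\phi^KY\otimes M_n.
\]
The objects $\cof(\theta^b\eta)$ and $\cof(\theta^b)$ do not depend on $n$. They are finite extensions of tensor multiples of $\cof(\eta)$ and of $\cof(a)=\Sigma S(\bar\rho)_+$, and $a$ kills the latter. So $(X_n)$ is $\theta$-bounded.

If $\theta^c$ kills $X_n$, then $\eta^c\otimes X_n$ factors through $S(c\bar\rho)_+\otimes\phi^KY^c\otimes X_n$. The sphere $S(c\bar\rho)$ has finitely many cells, all induced from proper subgroups of $A$. By induction on $|A|$, the sequence $(S(c\bar\rho)_+\otimes X_n)$ is $\eta$-bounded, and therefore so is $(X_n)$.

\emph{Step 2: $(X_n)$ is $\eta$-bounded in $\Fun(B\Gamma,\Sp)$.}
We use Quillen's splitting argument \cite{Quillen,MNN}. Let $T$ be the flag manifold of a faithful unitary representation of $\Gamma$. It is a finite $\Gamma$-complex with abelian stabilizers, so $(DT_+\otimes X_n)$ is $\eta$-bounded by Step 1. By the projective bundle theorem, $MU$ is a retract of $DT_+\otimes MU$ in $\Fun(B\Gamma,\Sp)$.

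\emph{Step 3: $(C_n\otimes MU)$ is $\eta$-bounded in $G$-spectra.}
A maximal chain of families gives every $G$-spectrum $X$ a natural finite filtration, with one layer for each conjugacy class $(K)$. The layer is
\[
G_+\wedge_{N_G(K)}\big(E\Gamma_+\otimes\widetilde E\cF[K]\otimes X\big),
\]
where $\cF[K]$ is the family of subgroups of $N_G(K)$ not containing $K$. It depends functorially on $\phi^KX\in\Fun(B\Gamma,\Sp)$ \cite[II.9, V.7]{LMS}. So a power of $\eta$ which kills $\phi^KX$ kills that layer, and Step 2 applies.

\emph{Step 4: descent.}
Choose $c\geq1$ such that $\eta^c$ kills every $C_n\otimes MU$. We may assume $\varepsilon\leq1$. Put $j=\lfloor\varepsilon n/c\rfloor$ and $k=cj$. The spectrum $\Sph/I^j$ is an extension of the $j$ spectra $I^i\otimes MU$ with $i<j$, so $\eta^k$ kills $C_n\otimes\Sph/I^j$. Let $u\colon\Sph\to Y^k\otimes\Sph/I^j$ be the image of $\eta^k$. Then $(yu,0,\dots,0)$ maps to zero in $C_n\otimes Y^k\otimes\Sph/I^j$, so it lifts along $\delta_n$ to some $(g_1,\dots,g_n)$. This means that
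\[
\eta g_1=yu,\qquad\eta g_{i+1}=yg_i,
\]
and hence $\eta^ng_n=y^nu$.

Let $\omega$ be the image of $y^n\eta^k$ in $\pi_0^GZ$, where $Z=\cof(\eta^n)\otimes P^n\otimes Y^k$. We have just shown that $\omega$ vanishes in $Z\otimes\Sph/I^j$. Since $(I^j\otimes Z)^G\simeq I^j\otimes Z^G$, the element $\omega\in\pi_0Z^G$ has Adams--Novikov filtration at least $j$. Choose $l\geq1$ such that $Y$ and $P$ are $(-l)$-connective. Then $\Sigma^{3ln}Z^G$ is connective. As $j$ grows linearly with $n$, Theorem \ref{thm:vanishing} gives $\omega=0$ for large $n$. So $y^n\eta^k$ is divisible by $\eta^n$.
\end{proof}

\subsection{The realization theorem}

\begin{proposition}\label{prop:pgroup}
Let $G$ be a $p$-group and let $(\alpha,d)$ be $p$-admissible, with $\alpha$ complex. Then, for some $n\geq1$, $d^n$ is the degree function of an element of $\pi_{n\alpha}^G\otimes\ZZ_{(p)}$.
\end{proposition}
\begin{proof}
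The set $U=U_p(d)$ is upward closed by Lemma \ref{lem:smith}(1), so its complement $\cF$ is a family.

\emph{Step 1: a finite localization} \cite{Miller}.
Let $F=\bigoplus_{K\in\cF}G/K_+\otimes\Sph/p$. Define $\eta$ and its dual $\xi$ by the cofiber sequences
\[
DF\otimes F\to\Sph\xrightarrow{\ \eta\ }Y,\qquad J=DY\xrightarrow{\ \xi\ }\Sph\to F\otimes DF.
\]
The evaluation map splits after tensoring with $F$, so $\eta$ kills $F$ and $\cof(\eta)$. Let $\LL=\colim_mY^m$. Then $\LL\otimes F=0$, so $\eta$ and $\xi$ become equivalences after tensoring with $\LL$. The spectrum $\Phi^HF$ is zero for $H\in U$ and a nonzero sum of Moore spectra for $H\in\cF$. So $\Phi^H\LL$ is $\Sph$ for $H\in U$, and is the rational sphere for $H\in\cF$.

Rationally, $\eta$ and $\xi$ identify $Y$, $J$ and $\LL$ with $\Sph$. This assigns degrees to any map $\Sph\to Y^i\otimes J^j\otimes S^\gamma$ with $\gamma$ complex, and to the elements of $\pi_\alpha^G\LL$. The maps $\eta$ and $\xi$ and the evaluation $Y\otimes J\to\Sph$ preserve degrees.

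\emph{Step 2: after replacing $(\alpha,d)$ by some $(n\alpha,d^n)$, there is $x_0\in\pi_\alpha^G\LL$ with degree function $d$.}
As $E\cF_+\otimes\LL$ is rational, $\LL$ is the pullback of $\widetilde E\cF\to\widetilde E\cF_\QQ\leftarrow\Sph_\QQ$. By (S2), it suffices to realize $d|_U$ in $\pi_\alpha^G\widetilde E\cF$, and we may assume $U\neq\varnothing$. The spectrum $S^{-\alpha}\otimes\widetilde E\cF$ is connective, so there is $u\in\pi_\alpha^G\widetilde E\cF$ with $\deg_Gu=1$. If $K\trianglelefteq H$ has index $p$ and $K\in U$, then $\Phi^Ku$ is a map of $H/K$-spheres. So Proposition \ref{prop:necessary} and Lemma \ref{lem:smith}(2) show, by descending induction, that $\deg_Hu$ is a unit for all $H\in U$. Choose $n$ with $(d(H)/\deg_Hu)^n\equiv1\pmod{|G|}$ for all $H\in U$. By (S3) these numbers are the degrees on $U$ of some $b\in A(G)_{(p)}$, and $bu^n$ realizes $d^n|_U$.

\emph{Step 3: choices.}
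Call an abelian section $A=H/K$ \emph{relevant} if $K\notin U$ and $d(H)\neq0$. For a relevant section define $w_0\in\pi_\star^A$ as follows. If $H\notin U$, let $w_0=p$. If $H\in U$, let $w_0$ be the Euler class of the sum of the characters of $A$ with kernel outside $U$. In both cases inverting $w_0$ annihilates all geometric fixed points of $\Phi^K(F\otimes DF)$; in the second case this is Lemma \ref{lem:smith}(3). So a power $w=p^ra_W$ of $w_0$ lifts along $\xi$ to a map of genuine $A$-spectra
\[
\widetilde w\colon\Sph\to\Phi^KJ\otimes S^W.
\]
Here $W^A=0$, and $r=0$ if $H\in U$. Choose $N\geq1$ such that
\begin{equation}\label{eq:N}
N\big(v_p(d(H))-\nu_{H,L}(\alpha)\big)\geq r+\nu_{H,L}(W)
\end{equation}
for all relevant sections and all $K\leq L\leq H$ with $H/L$ cyclic. This is possible. If $L\notin U$, the bracket is positive by admissibility. If $L\in U$, the bracket vanishes, but also $r=0$ and $W^L=0$.

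Put $P=J\otimes S^{-N\alpha}$. The element $x_0^N$ gives a map $\Sph\to\LL\otimes P$, which factors through some $y\colon\Sph\to Y^m\otimes P$ with $m\geq1$. The degree function of $y$ is $d^N$.

\emph{Step 4: the maps $\eta^m$ and $y$ satisfy the hypotheses of Proposition \ref{prop:lift}.}
A power of $\eta$ kills $\cof(\eta^m)$. Fix an abelian section $A=H/K$, put $\theta=\eta a$, and write $\equiv$ for equality after multiplication by a power of $\theta$. For any genuine $A$-spectrum $X$,
\begin{equation}\label{eq:colim}
\colim_b\pi_0^A\big(X\otimes(\Phi^KY\otimes S^{\bar\rho})^b\big)=\pi_0(\Phi^AX\otimes\Phi^H\LL).
\end{equation}
So two maps $\Sph\to\Phi^K(Y^m\otimes J)\otimes S^\gamma$ with the same degree at $H$ are related by $\equiv$, provided that $\dim\gamma^A=0$ or $H\notin U$.

If $K\in U$, then $\Phi^K\eta$ is an equivalence and we take $f=\eta^{-m}y$. If $d(H)=0$, then $y\equiv0$ and we take $f=0$. Otherwise the section is relevant. As $\dim\alpha^H=0$, we can write $\alpha^K=V-V'$ with $V^A=V'^A=0$. Comparing degrees at $H$ gives
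\[
w\,a_V^N\,y\equiv d(H)^N\,a_{V'}^N\,\eta^m\,\widetilde w.
\]
By \eqref{eq:N}, Lemma \ref{lem:MU} applies to $NV+W$, $NV'$ and $k=Nv_p(d(H))-r$. Through the Thom isomorphism it provides a map $f'\colon\Sph\to S^{NV'-NV-W}\otimes MU$ in $\Fun(BA,\Sp)$ with
\[
w\,a_V^N\,f'\equiv d(H)^N\,a_{V'}^N.
\]
Then $f=\widetilde wf'$ satisfies $w\,a_V^N(\eta^mf-y)\equiv0$. The class $a_Wa_V^N$ divides a power of $a$. If $r>0$, then $H\notin U$, and \eqref{eq:colim} for $X=\Sph$ shows that $p$ divides a power of $\theta$. So $w\,a_V^N$ divides a power of $\theta$, and $\eta^mf\equiv y$.

\emph{Step 5: conclusion.}
Proposition \ref{prop:lift} with $\varepsilon=1/m$ gives a map
\[
g\colon\Sph\to Y^{mk}\otimes J^n\otimes S^{-Nn\alpha}
\]
with $mk\leq n$ and degree function $d^{Nn}$. Evaluate each factor $Y$ against a factor $J$, and apply $\xi$ to the remaining factors $J$. The result is an element of $\pi^G_{Nn\alpha}\otimes\ZZ_{(p)}$ with the same degrees.
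\end{proof}

\begin{theorem}\label{thm:realize}
Let $G$ be any finite group and let $\alpha$ be complex.
\begin{enumerate}
\item If $(\alpha,d)$ is $p$-admissible, then some $d^n$, $n\geq1$, is the degree function of an element of $\pi_{n\alpha}^G\otimes\ZZ_{(p)}$.
\item If $d$ is integer valued and $(\alpha,d)$ is $p$-admissible for every $p$, then some $d^n$, $n\geq1$, is the degree function of an element of the integral group $\pi_{n\alpha}^G$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $Q=O^p(Q)$ run over representatives of conjugacy classes, and let $H_Q/Q$ be a Sylow $p$-subgroup of $N_G(Q)/Q$. Proposition \ref{prop:pgroup} applies to $H_Q/Q$, with $\alpha^Q$ and the function $L/Q\mapsto d(L)$. We choose an exponent $n$ which works for all $Q$. A subgroup $L\leq H_Q$ has $O^p(L)=Q$ exactly when $L\geq Q$. So $e_Q\Sph\simeq\widetilde E\cF[Q]$ as $H_Q$-spectra, and $\Phi^Q$ gives a $p$-local isomorphism $e_Q\pi_{n\alpha}^{H_Q}\cong\pi_{n\alpha^Q}^{H_Q/Q}$ \cite[II.9]{LMS}. We obtain $z_Q\in\pi_{n\alpha}^{H_Q}\otimes\ZZ_{(p)}$ of degree $d(L)^n$ at $L\geq Q$ and of degree $0$ elsewhere. Put
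\[
z=\sum_Q\tr_{H_Q}^Gz_Q,\qquad t=\sum_Q\tr_{H_Q}^Ge_Q\in A(G)_{(p)}.
\]
By (S4), $\deg_Lz=\deg_Lt\cdot d(L)^n$ for all $L$. If $O^p(L)=Q$, then
\[
\deg_Lt=\big|(N_G(Q)/H_Q)^L\big|\equiv[N_G(Q):H_Q]\not\equiv0\pmod p.
\]
So all degrees of $t$ are units. The ring of all conjugation invariant $\ZZ_{(p)}$-valued functions is integral over $A(G)_{(p)}$, so $t$ is a unit. Then $t^{-1}z$ is the required element.

(2) If $p\nmid|G|$, the groups $H_Q/Q$ are trivial, and (1) holds with $n=1$. So one exponent $n$ works for all $p$. The function $d^n$ then lies in every localization of the group of degree functions of elements of $\pi_{n\alpha}^G$, and hence in that group.
\end{proof}

Theorem \ref{D} follows from Proposition \ref{prop:necessary} and from Theorem \ref{thm:realize} applied to $(2\alpha,d^2)$. The following corollary, together with Theorem \ref{thm:primes}, gives Theorem \ref{C}.

\begin{corollary}\label{cor:supports}
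A nonempty conjugation invariant set $U$ of subgroups is a $p$-support if and only if it satisfies conditions (1)--(3) of Theorem \ref{C}.
\end{corollary}
\begin{proof}
Condition (1) is part of the definition of a support. Conditions (2) and (3) say exactly that $(\alpha,1_U)$ is $p$-admissible for some $\alpha$, where $1_U$ is the indicator function. If $U$ is a $p$-support, this follows from Proposition \ref{prop:necessary} applied to $x_U$. Conversely, Theorem \ref{thm:realize}(1) applied to $(2\alpha,1_U)$ gives an element $x$ with $U_p(x)=U$.
\end{proof}

\begin{remark}
For $p$-groups, Theorem \ref{thm:faces} shows that condition (3) can be replaced by the simpler condition \eqref{eq:face}. We do not know whether the same holds for every finite group, when $H$ in \eqref{eq:face} ranges over the subgroups with $O^p(H)$ in the given conjugacy class.
\end{remark}

\end{document}
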